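\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sign}}

\title{Control Contraction Metrics and the Need for Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A control contraction metric certifies that every solution of a nonlinear system can be stabilized, but it supplies only a differential gain. Manchester and Slotine asked in 2013 whether this gain can always be chosen to be the Jacobian of a feedback law. We show that it cannot, and that controller memory removes the obstruction. First, a system with three states and one input satisfies their matrix inequality, yet no static feedback makes it contracting for all feedforward inputs, in any metric. Second, a globally Lipschitz system on $\RR^5$ has a control contraction metric, yet no continuous static feedback, even a time-varying one, globally exponentially stabilizes any of its solutions. Third, every control contraction metric can be integrated semiglobally by a finite dynamic extension. The controller is smooth and explicit, computes no geodesics, and makes the closed loop contracting at any rate below that of the metric.
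\end{abstract}

\section{Introduction}

Contraction analysis deduces the convergence of trajectories to one another from the linearized dynamics \citep{LS98}. Control contraction metrics (CCMs) make it a design method \citep{MS13,MS17}. A convex search returns a Riemannian metric and a differential gain $\delta_u=K\delta_x$. Integrating the gain along a minimizing geodesic from the reference to the current state then gives a stabilizing control.

The last step is the awkward one. It needs an online optimization, and the resulting law can jump where the geodesic is not unique. Both difficulties disappear if $K$ is the Jacobian of a function $k$. \citet[Sec.~6.4]{MS13} asked whether their conditions imply that such an integrable gain exists.

Later work has proceeded without an answer. Results on synchronization assume integrability as an extra hypothesis \citep{AJT18,AAC24}. Learning methods search directly for a smooth static law that contracts in the metric \citep{SJF20}. The realizations of \citet{WM20} and, in discrete time, \citet{dJL26} avoid exact geodesics by carrying a whole path as internal state. \citet[Prop.~6]{YWM20} give a finite-dimensional dynamic law that works near the reference.

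In this paper we answer the question and show what a CCM does provide. Theorem~\ref{thm:one} gives a negative answer within the original class of systems, and the answer stays negative if the metric may be changed. Theorem~\ref{thm:two} concerns the general control-affine class of \citet{MS17}. There a CCM does not even guarantee a continuous static stabilizer or a smooth control Lyapunov function. Theorem~\ref{thm:three} shows that on bounded sets finitely many controller states always suffice to obtain a smooth contracting closed loop.

The classical obstructions of \citet{Br83} and \citet{Co90} are local. They cannot apply here, because a CCM makes the linearization at each equilibrium stabilizable. Our first obstruction comes from holonomy, and is detected on closed curves in the spirit of \citet{Su76}. The second combines the manifolds of \citet{Ma61} with the principle that a basin of attraction is a Euclidean space \citep{Wi67}. The dynamic controller is a discretization of the path-image method \citep[Sec.~6.3]{MS13}, which that paper credits to Lohmiller and Slotine. Chains of local controllers also appear in \citet{WKMT21}. What we add is a finite-dimensional feedback form of the chain, and a proof that the entire closed loop contracts.

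\section{Metrics, Gains and Feedback}

We study systems
\begin{equation}\label{eq:sys}
\dot x=F(x,u):=f(x)+B(x)u,\qquad x\in\RR^n,\ u\in\RR^m,
\end{equation}
with $f$ and $B$ smooth. The differential dynamics are $\dot\delta_x=A\delta_x+B\delta_u$, where $A(x,u)=\partial F/\partial x$. A prime denotes transposition, and $\partial_vM$ is the derivative of $M$ in the direction $v$. A \emph{reference} is a solution $(x^\star,u^\star)$ on $[0,\infty)$ with $u^\star$ piecewise continuous.

\begin{defin}
A smooth symmetric matrix function $M(x)$ with $\alpha_1I\le M\le\alpha_2I$, $\alpha_1>0$, is a \emph{control contraction metric with rate $\lambda>0$} if there is a smooth gain $K(x,u)$, affine in $u$, such that $\cA:=A+BK$ satisfies
\begin{equation}\label{eq:ccm}
\partial_FM+M\cA+\cA'M\le-2\lambda M\qquad\text{for all }x,u.
\end{equation}
\end{defin}

A gain that is affine in $u$ can be integrated along every path. The open-loop and sampled-data controllers of \citet{MS17} therefore apply, and the degenerate cases discussed by \citet{MC17} do not arise.

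For constant $B$, the conditions of \citet[Thm.~3]{MS13} are that $W=M^{-1}$ is constant along the columns of $B$ and that
\begin{equation}\label{eq:lmi}
-\partial_fW+AW+WA'-\rho BB'\le-2\lambda W
\end{equation}
for a function $\rho\ge0$. They give \eqref{eq:ccm} with $K=-\frac12\rho B'M$. Suppose that some gain of the form $\partial k/\partial x$ also worked. Since $M$ is constant along $B$, the system
\begin{equation}\label{eq:cl}
\dot x=f(x)+B\big(k(x,t)+v\big)
\end{equation}
would be contracting for every signal $v$. The explicit law $u=u^\star+k(x,t)-k(x^\star,t)$ would then track every reference. The open question is whether \eqref{eq:lmi} implies that such a $k$ exists.

\section{A Gain that Cannot be Integrated}

Write $x=(y,z)\in\RR^2\times\RR$. Let $(r,\theta)$ be polar coordinates for $y$, and put $q=(-\sin\theta,\cos\theta)'$. Fix three smooth functions with values in $[0,1]$:
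\begin{itemize}
\item $\psi$, with compact support in $(0,\infty)$ and equal to $1$ on $[\frac12,2]$;
\item $\chi$, with support in $(\frac12,2)$ and $\chi(1)=1$;
\item $b$, with support in $(-2,2)$ and equal to $1$ on $[-1,1]$.
\end{itemize}
Define
\[
a(\theta,z)=\sum_{j\ge1}b(z-4j)\sin\big(j(z-\theta)\big).
\]
The terms have disjoint supports. Thus $|a|\le1$, and $a_\theta+a_z$ is bounded. On the other hand,
\begin{equation}\label{eq:az}
a_z=j\cos\big(j(z-\theta)\big)\qquad\text{when }|z-4j|\le1 .
\end{equation}
The system is
\begin{equation}\label{eq:ex1}
\dot y=g(y,z):=-y+3\begin{bmatrix}\cos\epsilon z\\ \sin\epsilon z\end{bmatrix}+\epsilon\chi(r)a(\theta,z)q,\qquad \dot z=u .
\end{equation}

\begin{theorem}\label{thm:one}
For small $\epsilon>0$, the system \eqref{eq:ex1} satisfies \eqref{eq:lmi} with $\lambda=\frac12$, a smooth $\rho$, and a smooth $W$ that is independent of $z$ and uniformly bounded above and below. Nevertheless:
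\begin{enumerate}
\item[(a)] There are no $C^1$ feedback $k(x,t)$ and $C^1$ metric $\tilde M(x,t)>0$, uniformly bounded or not, such that $\delta_x'\tilde M\delta_x$ is nonincreasing along \eqref{eq:cl} for every $v$.
\item[(b)] There are no $C^1$ feedback $k(x)$ and constants $C,c$ such that, for every continuous $v$, any two solutions of \eqref{eq:cl} satisfy $|x_1(t)-x_2(t)|\le Ce^{ct}|x_1(0)-x_2(0)|$ while both exist.
\end{enumerate}
\end{theorem}

Part (a) answers the open question. Part (b) rules out uniform incremental exponential stability under time-invariant feedback, however it might be certified.

The mechanism is as follows. On the cylinder $\Gamma=\{r=1\}$, the oscillation in $a$ forces a contracting feedback to vary little along the helices $z-\theta=\text{const}$, compared with its decrease across them. But a helix returns to the same $y$ at a different height.

We first construct the metric. Put $L(y)=\psi(r)q'/r$, which equals $d\theta$ on the support of $\chi$, and set
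\[
W=\begin{bmatrix}I&L'\\L&1+LL'\end{bmatrix},\qquad\text{so that}\qquad
\delta_x'M\delta_x=|\delta_y|^2+(\delta_z-L\delta_y)^2 .
\]
The metric is uniformly bounded because $L$ is bounded. The matrix $G=g_y+g_zL$ is
\[
G=-I+\epsilon\Big(a\,\frac{\partial(\chi q)}{\partial y}+\chi\,(a_\theta+a_z)\,qL+3\begin{bmatrix}-\sin\epsilon z\\ \cos\epsilon z\end{bmatrix}L\Big).
\]
Fix $\epsilon\le1$ so small that $\|G+I\|\le\frac14$ everywhere. The upper left $2\times2$ block of $H=-\partial_fW+AW+WA'+W$ is then $H_{11}=G+G'+I\le-\frac12I$. By a Schur complement, \eqref{eq:lmi} holds with $\lambda=\frac12$ and $\rho=1+H_{22}^2-H_{21}H_{11}^{-1}H_{12}$.

Both negative statements follow from one lemma. A linear functional $\pi$ \emph{supports} a norm $\nu$ at $\delta\ne0$ if $|\pi|\le\nu$ and $\pi(\delta)=\nu(\delta)$.

\begin{lemma}\label{lem:norm}
Let $k(x)$ be $C^1$, and let $J(\theta,z)$ be the Jacobian of $(g,k)$ at a point of $\Gamma$. There are no norms $\nu_\theta$ on $\RR^3$ and constants $C,c$ such that
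\[
|\delta|\le\nu_\theta(\delta)\le C|\delta|,\qquad \pi\big(J(\theta,z)\delta\big)\le c\,\nu_\theta(\delta)
\]
for all $\theta,z$, all $\delta\ne0$, and all $\pi$ supporting $\nu_\theta$ at $\delta$.
\end{lemma}

\noindent\textbf{Proof:} Suppose there are. Let $E=(q,1)$, $Z=(0,1)$ and $\tau_p=pE+Z$ for $p\in\RR$. A curve on $\Gamma$, parametrized by $\zeta=z-\theta$ and with $d\theta/d\zeta=p$, has velocity $\tau_p$. On $\Gamma$ we have
\[
dg(\tau_p)=pGq+g_z,\qquad g_z=\epsilon a_zq+O(1),\qquad da(\tau_p)=a_z+p(a_\theta+a_z).
\]
With $\kappa=k-\epsilon a$ this gives, uniformly on $\Gamma$,
\[
J\tau_p=\epsilon a_zE+d\kappa(\tau_p)Z+O(1+|p|).
\]
Hence there is $c_1>0$ such that, whenever $\pi$ supports $\nu_\theta$ at $\tau_p$,
\begin{equation}\label{eq:key}
\epsilon a_z\,\pi(E)+d\kappa(\tau_p)\,\pi(Z)\le c_1(1+|p|)\qquad\text{for all }z .
\end{equation}
Note that $\pi$ does not depend on $z$.

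\emph{Step 1: $\pi(Z)>0$.} If $\pi(Z)=0$ then $\pi(E)\ne0$, since $\pi(\tau_p)>0$. This contradicts \eqref{eq:key}, because by \eqref{eq:az} $a_z$ is unbounded above and below.

If $\pi(Z)<0$, the convex function $s\mapsto\nu_\theta(pE+sZ)$ attains its minimum at some $s_0\ge1$. By the Hahn--Banach theorem, some functional supports $\nu_\theta$ at $pE+s_0Z=s_0\tau_{p/s_0}$ and vanishes on $Z$. We have just excluded this.

\emph{Step 2: a pointwise bound.} Let $T=2C+1$, and let $p$ be one of the two numbers $-1\pm T$. Then $|p|\ge2C$ and $\pi(Z)\le C$. Since $p\,\pi(E)=\nu_\theta(\tau_p)-\pi(Z)\ge|p|-C$, we have
\[
\sgn(p)\,\pi(E)\ge\tfrac12 .
\]
The right side of \eqref{eq:key} is at most $c_2=c_1(2+T)$. Fix an integer $j_0\ge4$ with $\epsilon j_0/2\ge c_2+1$. For each $\theta$ there is a $z$ with $|z-4j_0|\le1$ and $a_z=j_0\sgn p$. At that point \eqref{eq:key} gives $d\kappa(\tau_p)\pi(Z)\le-1$. As $d\kappa$ is bounded on this compact part of $\Gamma$, it follows that $\pi(Z)\ge\gamma$ for some $\gamma>0$ independent of $\theta$. Dividing \eqref{eq:key} by $\pi(Z)\in[\gamma,C]$, we obtain
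\begin{equation}\label{eq:point}
d\kappa(\tau_p)\le\frac{c_2}{\gamma}-\frac{\epsilon|a_z|}{2C}\qquad\text{at all points of $\Gamma$ where }p\,a_z\ge0 .
\end{equation}

\emph{Step 3: a closed curve.} For an integer $j\ge\pi T/2$ (here and in the rest of this step $\pi$ is the number), define
\[
z(\zeta)=4j+T\int_0^\zeta\sgn(\cos j\omega)\,d\omega,\qquad \theta(\zeta)=z(\zeta)-\zeta,\qquad 0\le\zeta\le2\pi .
\]
The coordinate $z$ returns to its initial value and $\theta$ decreases by $2\pi$, so the curve is closed. It stays in $|z-4j|\le1$, so $a_z=j\cos j\zeta$ along it. Its velocity is $\tau_p$ with $p=-1+T\sgn(\cos j\zeta)$, and therefore $p\,a_z\ge0$. Integrating \eqref{eq:point} gives
\[
0=\oint d\kappa\le\frac{2\pi c_2}{\gamma}-\frac{2\epsilon j}{C},
\]
which is false for large $j$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:one}:} The metric was constructed above.

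(a) The hypothesis says that
\[
\partial_t\tilde M+\partial_{f+B(k+v)}\tilde M+\tilde MJ+J'\tilde M\le0\qquad\text{for all }x,t,v .
\]
The left side is affine in $v$, so $\tilde M$ is independent of $z$. Fix $t$. Since $g$ is bounded on $\Gamma$, the first two terms are bounded there. Thus $\tilde MJ+J'\tilde M\le2c\tilde M$ on $\Gamma$ for some $c$. A constant multiple of $(\delta'\tilde M\delta)^{1/2}$ now contradicts Lemma~\ref{lem:norm}.

(b) Every smooth signal $z(\cdot)$ is produced by $v=\dot z-k(x)$, and $y(\cdot)$ exists for all time because $g+y$ is bounded. Differentiate the assumed estimate with respect to the initial state. This shows that all solutions of
\[
\dot y=g(y,z),\qquad\dot\Phi=J(y,z)\Phi,\qquad\Phi(0)=I
\]
satisfy $\|\Phi(t)\|\le Ce^{ct}$. Regard $z$ as the input of this system. By approximation, the bound holds for step functions $z(\cdot)$. By fast switching, it still holds if $(g,J)$ is replaced, on each of finitely many successive intervals, by a convex combination of its values at finitely many $z$.

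We use such combinations to hold $y$ still on the unit circle. Let $z_0,\dots,z_3\le0$ be points at which $(\cos\epsilon z,\sin\epsilon z)$ takes the values $(\pm1,0)$ and $(0,\pm1)$. There $a=0$. The four vectors $g(y,z_i)$ are the vertices of a square with centre $-y$ and inradius $3/\sqrt2>2$, so the square contains the unit disc. Also $|g|\le5$ on $\Gamma$. Hence for each $(y,z)\in\Gamma$ there are convex weights $\mu_i$ with $g(y,z)+5\sum_i\mu_ig(y,z_i)=0$. Put
\[
J^\sharp(y,z)=\tfrac16\Big(J(y,z)+5\sum_i\mu_iJ(y,z_i)\Big).
\]
Under this combination $y$ is at rest. So for fixed $y$, any matrices $J^\sharp_1,\dots,J^\sharp_l$ of this form and any $s_i\ge0$ satisfy
\[
\big\|e^{s_lJ^\sharp_l}\cdots e^{s_1J^\sharp_1}\big\|\le Ce^{c(s_1+\dots+s_l)} .
\]
Following \citet{RS60}, let $\nu_\theta(\delta)$ be the supremum of $e^{-c(s_1+\dots+s_l)}|e^{s_lJ^\sharp_l}\cdots e^{s_1J^\sharp_1}\delta|$ over all such products. This is a norm with $|\delta|\le\nu_\theta(\delta)\le C|\delta|$ and $\nu_\theta(e^{sJ^\sharp}\delta)\le e^{cs}\nu_\theta(\delta)$. Differentiating at $s=0$ gives $\pi(J^\sharp\delta)\le c\,\nu_\theta(\delta)$ for every $\pi$ supporting at $\delta$. Since $J-6J^\sharp$ is bounded on $\Gamma$, the same holds for $J$ with a larger $c$. This contradicts Lemma~\ref{lem:norm}. \hfill$\Box$

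\begin{remark}\label{rem:compact}
For the question as originally posed, with $\tilde M=M$, the obstruction lies in a compact set. The vectors $E$ and $Z$ are then orthonormal, so the supporting functionals are explicit and $C,c_1,\gamma$ do not depend on $k$. One large $j$, fixed in advance, gives the contradiction in Step~3. We may keep only that term of $a$, which makes $f$ globally Lipschitz. The solvability of \eqref{eq:lmi} and the strict violation in Step~3 both survive perturbations of $f$ that are uniformly small in $C^1$.
\end{remark}

\section{A System with no Continuous Static Stabilizer}

One might hope that a CCM at least yields a continuous stabilizing law for each reference, contracting or not. When $B$ depends on the state, this also fails.

Along a given reference, any static law is a function $k(x,t)$. We allow $k$ to be any locally bounded measurable function, and take solutions in the sense of Krasovskii. This means $\dot x\in f(x)+B(x)\mathcal K(x,t)$ almost everywhere, where $\mathcal K(x,t)$ is the intersection, over all neighbourhoods of $(x,t)$, of the closed convex hulls of the values of $k$. For continuous $k$ these are the ordinary solutions.

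\begin{theorem}\label{thm:two}
There is a system \eqref{eq:sys} with $n=5$, $m=4$, $f$ and $B$ globally Lipschitz and $B'B=I$, which has a CCM with rate $1$ and the following property. There are a compact set $S$ and a number $\ell>0$ such that, for every feedback $k(x,t)$ and every $T>0$, if the closed-loop solutions starting in $S$ stay in a bounded set on $[0,T]$, then their values at time $T$ form a set of diameter at least $\ell$.

In particular, no reference is globally exponentially stabilized by continuous static feedback, even if the feedback is time-varying.
\end{theorem}

We use the following theorem of \citet{Ma61}; see also \citet{AK79}. There is a compact contractible smooth $4$-manifold $P$ whose boundary is connected and not simply connected, and such that $P\times[-1,1]$, with its corners rounded, is diffeomorphic to the closed unit ball $D^5$.

\begin{lemma}\label{lem:h}
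There is a smooth function $h:\RR^5\to\RR$, positively homogeneous of degree one on $|x|\ge1$, with $|\nabla h|$ bounded above and away from zero, such that $\Sigma=h^{-1}(0)$ and $S=\Sigma\cap D^5$ have these properties:
\begin{enumerate}
\item[(i)] No closed smooth $4$-ball in $\Sigma$ contains $S$ in its interior.
\item[(ii)] For some $\ell>0$, every subset of $\Sigma$ of diameter less than $\ell$ lies in the interior of a closed smooth $4$-ball in $\Sigma$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof:} Let $\varphi:P\to[0,1]$ be smooth, zero outside a collar of $\partial P$, and increasing along the collar, with $\varphi^{-1}(1)=\partial P$ and $d\varphi\neq0$ on $\partial P$. The set
\[
\Omega=\{(\sigma,w)\in P\times\RR:\ \varphi(\sigma)+w^2\le1\}
\]
is $P\times[-1,1]$ with rounded corners. Choose a Riemannian metric on $P$ and let $X=\nabla\varphi+w\,\partial_w$. Then $Xw=w$. Also $X$ points out of $\Omega$, because $X(\varphi+w^2)=|\nabla\varphi|^2+2w^2>0$ on $\partial\Omega$.

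By uniqueness of collars \citep[Ch.~8]{Hi76}, there is a diffeomorphism $\Psi:D^5\to\Omega$ that carries the radial field $x\mapsto x$ to $X$ near the boundary. The function $h=w\circ\Psi$ has no critical points, and it satisfies $x'\nabla h=h$ near the unit sphere. It therefore extends smoothly to $\RR^5$ by homogeneity. Its gradient is constant along rays outside $D^5$, which gives the bounds.

The set $S$ is diffeomorphic to $P$, and
\[
\Sigma\setminus\operatorname{int}S=\{\varrho x:\ \varrho\ge1,\ x\in\partial S\}\cong\partial P\times[1,\infty).
\]
In particular, $\Sigma$ is contractible. Suppose that a ball $D\subset\Sigma$ contains $S$ in its interior. By van Kampen's theorem, $\Sigma\setminus\operatorname{int}D$ is simply connected. For large $\varrho$ we have inclusions
\[
\varrho\,\partial S\ \subset\ \Sigma\setminus\operatorname{int}D\ \subset\ \Sigma\setminus\operatorname{int}S,
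\]
whose composition is a homotopy equivalence. So $\partial P$ is simply connected, a contradiction. This proves (i).

For (ii), cover $\Sigma\cap\{|x|\le4\}$ by interiors of $4$-balls in $\Sigma$. Separately, cover $\Sigma\cap\{2\le|x|\le4\}$ by interiors of $4$-balls in $\Sigma\cap\{|x|>1\}$. Let $\ell<1$ be a Lebesgue number for both covers. A set of diameter less than $\ell$ either lies in the first region, or can be scaled down into the second. In the latter case we scale the covering ball back up, which keeps it in $\Sigma$. \hfill$\Box$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:two}:} Since $\RR^5$ is contractible, the bundle $\ker dh$ has a smooth orthonormal frame. Let these four vector fields be the columns of $B$. Because $\ker dh$ is constant along rays outside $D^5$, we may take $B$ constant along rays for $|x|\ge2$. Put
\[
f=-\frac{h\nabla h}{|\nabla h|^2},\qquad M=\nabla h\nabla h'+BB',\qquad K=-(\partial_FB)'-B'A-B' .
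\]
Then $f$ and $B$ are globally Lipschitz, $M$ is uniformly bounded above and below, and $K$ is affine in $u$.

For every input, $\dot h=-h$. Hence $\omega_0=\nabla h'\delta_x$ satisfies $\dot\omega_0=-\omega_0$. With $\delta_u=K\delta_x$, the vector $\omega=B'\delta_x$ satisfies
\[
\dot\omega=(\partial_FB)'\delta_x+B'A\delta_x+\delta_u=-\omega .
\]
Since $\delta_x'M\delta_x=\omega_0^2+|\omega|^2$, condition \eqref{eq:ccm} holds with $\lambda=1$.

Now suppose that, for some $k$ and $T$, all solutions from $S$ stay in $|x|\le R$ on $[0,T]$, and that their endpoints form a set $Q$ of diameter less than $\ell$. Extend $k$ to $t<0$ by its value at $t=0$, and let $k_i$ be mollifications of $k$ at scale $1/i$. Multiply $f+Bk_i$ by a fixed compactly supported cutoff that equals $1$ on $|x|\le R+1$. The resulting vector field is smooth, complete and tangent to $\Sigma$. Its flow from time $0$ to time $T$ thus restricts to a diffeomorphism $\phi_i$ of $\Sigma$.

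Take any sequence of trajectories of these fields that start in $S$, with $i\to\infty$. Their speeds are bounded, so a subsequence converges uniformly. By the convergence theorem for differential inclusions \citep[Sec.~1.4]{AC84}, the limit is a closed-loop solution as long as it stays in $|x|\le R+1$. By our assumption it is then a solution on all of $[0,T]$, and it ends in $Q$.

It follows that $\phi_i(S)$ lies in any given neighbourhood of $Q$ once $i$ is large, and so has diameter less than $\ell$. By Lemma~\ref{lem:h}(ii), it lies in the interior of a $4$-ball $D\subset\Sigma$. Then $\phi_i^{-1}(D)$ contradicts Lemma~\ref{lem:h}(i).

Finally, global exponential stability of a reference would make the diameter at time $T$ tend to zero as $T\to\infty$. \hfill$\Box$

\begin{remark}
One controller state suffices to stabilize any equilibrium of this system. The flow of $\nabla h/|\nabla h|^2$ identifies $\RR^5$ with $\Sigma\times\RR$. In the resulting coordinates $(\sigma,h)$, the component $\sigma$ is fully actuated. Add an integrator with state $\xi\in\RR$. Then $(\sigma,\xi)$ is fully actuated and ranges over $\Sigma\times\RR\cong\RR^5$, so smooth feedback can give it stable linear dynamics. Together with $\dot h=-h$, this yields global asymptotic stability.
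\end{remark}

\section{Integrability by Dynamic Extension}

We now take any system \eqref{eq:sys} with a CCM, and add an unmeasured, piecewise continuous disturbance:
\[
\dot x=F(x,u)+d .
\]
Fix an integer $N$ and put $s_j=j/N$. The controller state is $\eta=(\eta_1,\dots,\eta_{N-1})\in\RR^{n(N-1)}$, and we set $\eta_0=\eta_N=0$. It records how a polygon from $x^\star$ to $x$ deviates from the straight segment. The vertices of the polygon are
\[
\xi_j=(1-s_j)x^\star+s_jx+\eta_j,\qquad 0\le j\le N .
\]
The controller is
\begin{align}
u_0&=u^\star,\qquad u_j=u_{j-1}+K(\xi_{j-1},u_{j-1})(\xi_j-\xi_{j-1}),\qquad u=u_N,\label{eq:c1}\\
\dot\eta_j&=F(\xi_j,u_j)-(1-s_j)F(x^\star,u^\star)-s_jF(x,u).\label{eq:c2}
\end{align}
It is a smooth function of $(x,\eta,x^\star,u^\star)$, and uses only the present value of the reference. Write
\[
\Delta_j=N(\xi_j-\xi_{j-1}),\qquad V_j=\big(\Delta_j'M(\xi_{j-1})\Delta_j\big)^{1/2},\qquad \|\Delta\|=\max_j|\Delta_j| .
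\]
Then $|x-x^\star|\le\|\Delta\|$ and $|\eta_j|\le2\|\Delta\|$. If $\eta=0$, every $\Delta_j$ equals $x-x^\star$.

\begin{theorem}\label{thm:three}
Let $M$ be a CCM with rate $\lambda$, and let $R>0$ and $0<\lambda_0<\lambda$. There are $N_0$, $d_0>0$ and $\beta>0$ such that the following hold for every $N\ge N_0$, every reference with $|x^\star|,|u^\star|\le R$, and every disturbance with $|d|\le d_0$.
\begin{enumerate}
\item[(a)] The time-varying set $\mathcal D=\{(x,\eta):\max_jV_j\le\sqrt{\alpha_2}\,R\}$ is forward invariant, and contains all states with $\|\Delta\|\le R$. Solutions starting in $\mathcal D$ satisfy
\[
\|\Delta(t)\|\le\sqrt{\frac{\alpha_2}{\alpha_1}}\Big(e^{-\lambda_0t}\|\Delta(0)\|+\frac{\sup|d|}{\lambda_0}\Big).
\]
In particular, if $\eta(0)=0$ and $|x(0)-x^\star(0)|\le R$, the same estimate holds with $|x-x^\star|$ in place of $\|\Delta\|$ on both sides.
\item[(b)] On $\mathcal D$, the closed loop with state $(x,\eta)$ is contracting with rate $\lambda_0$ in the metric
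\[
\mathcal V=\sum_{j=1}^Ne^{-2\beta s_j}\,\delta\xi_j'M(\xi_j)\,\delta\xi_j,\qquad \delta\xi_j=s_j\,\delta x+\delta\eta_j .
\]
That is, $\dot{\mathcal V}\le-2\lambda_0\mathcal V$ along the differential dynamics of the closed loop.
\end{enumerate}
\end{theorem}

The overshoot in (a) is the one guaranteed for the geodesic controller. The admissible disturbance size and the weights in (b) do not deteriorate as $N$ grows.

\medskip
\noindent\textbf{Proof:} We work on the larger set where $\max_jV_j\le2\sqrt{\alpha_2}R$. The letter $c$ denotes constants that do not depend on $N$, $\beta$, $d$ or the reference.

On this set $\|\Delta\|\le c$, and so $|\xi_j|\le c$. Since $K$ is affine in $u$, \eqref{eq:c1} gives $1+|u_j|\le(1+c/N)(1+|u_{j-1}|)$, and so $|u_j|\le c$. All the points $(\xi_j,u_j)$ therefore lie in one ball that does not depend on $N$, and
\begin{equation}\label{eq:gap}
|\xi_j-\xi_{j-1}|+|u_j-u_{j-1}|\le c|\Delta_j|/N .
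\end{equation}
From \eqref{eq:c2} and the equations for $x^\star$ and $x$,
\begin{equation}\label{eq:xi}
\dot\xi_j=F(\xi_j,u_j)+s_jd,\qquad0\le j\le N .
\end{equation}
Write $\cA_j$ and $K_j$ for the values of $\cA$ and $K$ at $(\xi_j,u_j)$.

(a) Subtract consecutive equations in \eqref{eq:xi}, and apply Taylor's formula with \eqref{eq:c1} and \eqref{eq:gap}. This gives
\[
\dot\Delta_j=\cA_{j-1}\Delta_j+d+O(|\Delta_j|^2/N).
\]
Now apply \eqref{eq:ccm} at $(\xi_{j-1},u_{j-1})$. The term $s_{j-1}d$ in \eqref{eq:xi} changes $\dot M$ by at most $c|d|$, so
\[
\tfrac12\tfrac{d}{dt}V_j^2\le-\big(\lambda-c/N-c|d|\big)V_j^2+\sqrt{\alpha_2}\,|d|\,V_j .
\]
Choose $N_0$ and $d_0$ with $c/N_0+cd_0\le\lambda-\lambda_0$ and $d_0\le\lambda_0R$. By comparison,
\[
V_j(t)\le e^{-\lambda_0t}V_j(0)+(1-e^{-\lambda_0t})\sqrt{\alpha_2}\,\frac{\sup|d|}{\lambda_0} .
\]
For a solution starting in $\mathcal D$, the right side is at most $\sqrt{\alpha_2}R$. The solution therefore never reaches the boundary of the larger set, exists for all time, and stays in $\mathcal D$. The estimate follows from $\sqrt{\alpha_1}|\Delta_j|\le V_j\le\sqrt{\alpha_2}|\Delta_j|$.

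(b) Vary $(x,\eta)$ with the reference and the disturbance held fixed. Then $\delta\xi_0=0$ and $\delta u_0=0$, and $\delta\xi_1,\dots,\delta\xi_N$ are linear coordinates for $(\delta x,\delta\eta)$. Let
\[
r_j=\delta u_j-K_j\,\delta\xi_j
\]
be the amount by which the actual variation of $u_j$ differs from the one that the gain prescribes. Differentiating \eqref{eq:c1} gives
\[
r_j=r_{j-1}+(K_{j-1}-K_j)\,\delta\xi_j+(\delta K_{j-1})\Delta_j/N .
\]
Here $\|K_{j-1}-K_j\|\le c/N$ by \eqref{eq:gap}, and $\|\delta K_{j-1}\|\le c(|\delta\xi_{j-1}|+|r_{j-1}|)$. Hence
\[
|r_j|\le(1+c/N)|r_{j-1}|+\frac cN\big(|\delta\xi_{j-1}|+|\delta\xi_j|\big).
\]
Since $r_0=0$, the discrete Gr\"onwall inequality yields
\begin{equation}\label{eq:volterra}
|r_j|\le\frac cN\sum_{i=1}^j|\delta\xi_i| .
\end{equation}

The variational form of \eqref{eq:xi} is $\frac d{dt}\delta\xi_j=\cA_j\delta\xi_j+B(\xi_j)r_j$. Put $w_j=e^{-\beta s_j}(\delta\xi_j'M(\xi_j)\delta\xi_j)^{1/2}$, so that $\mathcal V=\sum_jw_j^2$. By \eqref{eq:ccm} and \eqref{eq:volterra},
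\[
\tfrac12\dot{\mathcal V}\le-(\lambda-c|d|)\mathcal V+\frac cN\sum_{1\le i\le j\le N}e^{-\beta(j-i)/N}w_iw_j .
\]
By the Cauchy--Schwarz inequality, the double sum is at most $\mathcal V\sum_{l\ge0}e^{-\beta l/N}\le(1+N/\beta)\mathcal V$. Therefore
\[
\tfrac12\dot{\mathcal V}\le-\big(\lambda-c|d|-c/N-c/\beta\big)\mathcal V .
\]
Take $\beta$ large, and if necessary increase $N_0$ and decrease $d_0$, so that the bracket is at least $\lambda_0$. \hfill$\Box$

\begin{remark}
The residuals $r_j$ carry the failure of $K$ to be integrable. They do not become small as $N\to\infty$. By \eqref{eq:volterra}, however, each vertex is disturbed only by itself, with a weight of order $1/N$, and by the vertices before it. An exponential weight makes such a Volterra term as small as we wish. This is a quantitative form of the principle that hierarchies of contracting systems contract \citep{LS98}.
\end{remark}

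\section{Discussion}

\subsection{Control Lyapunov Functions}

A CCM is often regarded as a stronger certificate than a control Lyapunov function, since the Riemannian distance serves as one for every reference. That distance is not smooth, and in general it cannot be replaced by a smooth function.

Indeed, every equilibrium $x^\star$ of the system in Theorem~\ref{thm:two} lies in $\Sigma$, where $f=0$. Suppose that $V$ is $C^1$, proper and positive definite at $x^\star$, and that $\inf_u\nabla V'F(x,u)<0$ for $x\ne x^\star$. Then $B'\nabla V\neq0$ on $\Sigma\setminus\{x^\star\}$. Under the continuous feedback $u=-B'\nabla V$, solutions from $S$ stay in $\Sigma$ and satisfy $\dot V=-|B'\nabla V|^2$. They converge to $x^\star$ uniformly, contradicting the theorem. So this system has a CCM, but none of its equilibria has a $C^1$ control Lyapunov function.

\subsection{Searching for Explicit Controllers}

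Methods such as that of \citet{SJF20} search for a differentiable law $k(x,x^\star,u^\star)$ under which the closed loop contracts. The existence of such a law is sometimes taken to follow from the CCM conditions. Freezing $(x^\star,u^\star)$ in Remark~\ref{rem:compact} shows that it need not exist for the given metric, even on a compact set. By Theorem~\ref{thm:two}, it need not exist for any uniformly bounded metric. In these cases no choice of function approximator can succeed. Theorem~\ref{thm:three} shows that the search becomes feasible once the controller has enough internal states.

\subsection{Limits of the Results}

Three points remain open. First, the statements of Theorem~\ref{thm:one} about arbitrary metrics use the unboundedness of $g_z$; our globally Lipschitz version concerns the given metric only. Second, Theorem~\ref{thm:two} uses a state-dependent $B$. We do not know whether constant $B$ together with \eqref{eq:lmi} always permits a continuous static stabilizer that is not contracting. Third, Theorem~\ref{thm:three} is semiglobal, and the order of the controller grows with $R$. We do not know whether a fixed finite order can achieve global tracking in general.

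\section{Conclusions}

The convex conditions for a control contraction metric do not imply that an integrable gain exists, in that metric or in any other. For general control-affine systems they do not imply that a continuous static stabilizer exists. The discontinuous and path-valued controllers in the literature therefore reflect a real obstruction.

Controller memory overcomes it. On bounded sets, every control contraction metric gives an explicit, smooth, finite-dimensional dynamic feedback. This feedback tracks all references with the overshoot bound of the geodesic controller, and makes the closed loop contracting at a rate as close as desired to that of the metric.

\end{document}
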